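\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\err{\mathrm{Err}}
\def\exy{\mathrm{Err}_{XY}}
\def\efold{\mathrm{Err}_{\mathrm{fold}}}
\def\cv{\widehat{\mathrm{Err}}}
\def\gcv{\mathrm{GCV}}
\def\pen{\mathrm{pen}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{argmin}

\title{What does cross-validation estimate when the fit is regularized?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For least squares in the Gaussian linear model, Bates, Hastie and Tibshirani showed that cross-validation is asymptotically uncorrelated with the error of the fitted model, and lies closer to the average error over training sets. They asked what happens under regularization. We give an answer for every convex penalty, smooth or not, throughout their proportional regime. Up to $O(n^{-3/2})$, the covariance between leave-one-out cross-validation and the error of the fitted model equals the variance of that error plus twice the average error times the slope of the learning curve. For least squares these two terms cancel. We deduce that the average error remains the closer target under every convex constraint, with a lower bound on the gap that least squares attains. This statement becomes false for every fixed number of folds. For ridge regression we compute the covariance for any number of folds, feature covariance and signal. It takes both signs, and the order of the two targets can be reversed.
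\end{abstract}

\section{Introduction}

A cross-validation (CV) estimate $\cv$ can be read in two ways: as an estimate of $\exy$, the error of the model that was actually fitted, or as an estimate of $\err$, the mean of that error over training sets. \citet{bht} compared the two readings for ordinary least squares (OLS) in the Gaussian linear model, with $p<n$ and $p$ proportional to $n$. Their Theorem~1 says that $\cv$ and $\exy$ are independent given the features. With their Theorem~2, it implies that the two are asymptotically uncorrelated and that
\begin{equation}\label{eq:gap}
\Delta:=\E(\cv-\exy)^2-\E(\cv-\err)^2=\var(\exy)-2\cov(\cv,\exy)
\end{equation}
is $\Omega(1/n)$. The proof uses an invariance of OLS that penalties destroy. They left the effect of regularization open, and reported a ridge simulation in which the correlation is no longer zero.

We show that the answer is governed by the learning curve. Let $\delta$ be the decrease in average error when the sample grows from $n-1$ to $n$ points. For leave-one-out CV and any convex penalty,
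\begin{equation}\label{eq:intro}
\cov(\cv,\exy)=\var(\exy)-2\delta\,\err+O(\err^2n^{-3/2}).
\end{equation}
The two main terms are on the scale $\err^2/n$, and the remainder is uniform in the penalty, the signal and the feature covariance.

\subsection{A simple illustration}\label{sec:illus}

Let $\beta=\cov(\cv,\exy)/\var(\exy)$ be the slope of the regression of $\cv$ on $\exy$. By \eqref{eq:gap}, CV is closer to $\err$ exactly when $\beta<1/2$. For OLS, $\beta\to0$. Now take leave-one-out CV, standard normal features and noise, $n=5p$, and the ridge fit $(X^\top X+0.9nI)^{-1}X^\top Y$. If the coefficient vector has $\|\theta\|^2=2/9$, so that this penalty is optimal, our formulas give $\beta\to-5/14$: a better CV score indicates a worse model. If $\theta=0$, the limit is about $1.22$, and CV is closer to $\exy$. A single fitting rule thus shows both behaviors.

\subsection{Related work}

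The weak correlation between CV and $\exy$ was noted by \citet{zhang} and \citet{esl}. The closest result to ours is that of \citet{bht}. In fixed dimension, \citet{huang} studies related questions for binary classification.

For regularized fits in the proportional regime, consistency of leave-one-out CV and of generalized cross-validation \citep[GCV;][]{ghw} is known under various assumptions \citep{rzm,patil21,mm,bellec23}. Recently, \citet{pintelas} found the variance of CV around the error of the fold models for ridge regression and other M-estimators, and \citet{park} treated inference for the realized error of logistic regression. Such results measure the distance from the estimate to the realized error. The sign of \eqref{eq:gap} depends instead on a covariance. To our knowledge, no general formula for that covariance has been given.

Several of our tools are borrowed. The derivative formula in Lemma~\ref{lem:deriv} is of the kind developed by \citet{bs}. That leave-one-out residuals are close to rescaled training residuals, even for nonsmooth penalties, is the subject of \citet{bellec25}; we prove the quantitative form that we need. Theorem~\ref{thm:exact} uses the idea behind the convex hull identities of \citet{efron} and \citet{buchta}: a point that agrees with the current fit does not change it. Lemma~\ref{lem:sphere} combines an objective of the form of Gordon's auxiliary problem \citep{toh} with the decomposition over faces used in conic integral geometry \citep{almt}. We use it only as a tool and claim no priority for it. Deterministic equivalents for the risk of one ridge fit and for the overlap of two appear in \citet{dw} and \citet{patil23}.

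\subsection{Our contribution}

We first prove an exact finite-sample identity that links GCV to $\exy$ for every convex penalty (Theorem~\ref{thm:exact}), and from it we derive \eqref{eq:intro} (Theorem~\ref{thm:law}). We then extend the conclusion of \citet{bht} from OLS to least squares over an arbitrary convex set, with the best possible constant (Theorem~\ref{thm:constraint}). This extension needs small folds: it fails for every fixed number of folds (Proposition~\ref{prop:folds}). Finally, we solve the ridge case for all numbers of folds (Theorem~\ref{thm:ridge} and Corollary~\ref{cor:ridge}). Proofs are in the appendix.

\section{Setting and notation}

The observations are i.i.d.\ and satisfy
\[
y_i=x_i^\top\theta+\varepsilon_i,\qquad x_i\sim\mathcal N(0,\Sigma),\qquad \varepsilon_i\sim\mathcal N(0,\sigma^2),
\]
with $\varepsilon_i$ independent of $x_i\in\R^p$, $\Sigma$ of full rank and $\sigma>0$. This is the model of Theorem~2 of \citet{bht}. Given a closed proper convex function $\pen:\R^p\to(-\infty,\infty]$, we fit
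\[
\hat\theta_n=\argmin_b\ \tfrac12\sum_{i=1}^n(y_i-x_i^\top b)^2+\pen(b).
\]
Infinite values of $\pen$ encode constraints. The penalty is nonrandom. It may change along the sequence of problems, as may $\theta$, $\Sigma$ and $\sigma$, but it is held fixed when observations are removed.

Write $\hat\theta_\ell$ for the fit on $\ell$ of the observations and $R_\ell=\sigma^2+(\hat\theta_\ell-\theta)^\top\Sigma(\hat\theta_\ell-\theta)$ for its prediction error. Then
\[
\exy=R_n,\qquad \err=\E R_n,\qquad \delta=\E R_{n-1}-\E R_n .
\]
We split the data into $K\ge2$ folds of size $m=n/K$. The estimate $\cv$ is the average of the $n$ held-out squared errors, and $\efold$ is the average prediction error of the $K$ fold models.

\begin{assumption}\label{ass}
One of the following holds, for fixed positive constants $\gamma$ and $\mu$:
\begin{enumerate}
\item[(a)] $p\le\gamma(n-m)$ and $\gamma<1$;
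\item[(b)] $p\le\gamma n$, and $\pen(b)-\frac{\mu n}{2}b^\top\Sigma b$ is convex.
\end{enumerate}
\end{assumption}

Case (a) places no condition on the penalty. It includes OLS, the lasso, the group lasso, the nuclear norm and all convex constraints. Case (b) allows $p>n$ and includes ridge regression and the elastic net. Under Assumption~\ref{ass}, our $O(\cdot)$ bounds hold for large $n$ with constants that depend only on $\gamma$ and $\mu$, unless other bounded quantities are named.

\section{Which error does cross-validation track?}

\subsection{An exact identity}

Let $u=Y-X\hat\theta_n$, and let $H$ be the Jacobian of $Y\mapsto X\hat\theta_n$, which exists almost surely. Define
\[
\gcv=\frac{\|u\|^2/c_n^2}{\{1-\mathrm{df}/(n-1)\}^2},\qquad
\mathrm{df}=\tr H-\frac{u^\top Hu}{\|u\|^2},\qquad
c_n=\frac{\sqrt2\,\Gamma(n/2)}{\Gamma((n-1)/2)} .
\]
Since $c_n^2=n+O(1)$ and $|\mathrm{df}-\tr H|\le1$, this is the usual GCV statistic with a small-sample correction.

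\begin{theorem}\label{thm:exact}
Let $n\ge3$, and suppose that $p\le n-2$ or that $\pen$ is strongly convex. For every measurable $\phi\ge0$,
\[
\E\Big[\phi(\hat\theta_n)\sqrt{\exy/\gcv}\,\Big]=\E\,\phi(\hat\theta_{n-1}).
\]
\end{theorem}

In words, the mean of $\sqrt{\exy/\gcv}$ given the fitted model is the likelihood ratio between the laws of the fit on $n-1$ points and on $n$ points. Taking $\phi$ to be the prediction error to the powers $-1/2$ and $-1$ gives an exact analogue of \eqref{eq:intro}.

\begin{corollary}
In the setting of Theorem~\ref{thm:exact}, put $\psi_\ell=R_\ell^{-1/2}$. Then $\E\,\gcv^{-1/2}=\E\psi_{n-1}$, and
\[
\cov(\gcv^{-1/2},\psi_n)=\var(\psi_{n-1})-\E\psi_{n-1}\,(\E\psi_n-\E\psi_{n-1}).
\]
\end{corollary}

For OLS the residual sum of squares is independent of $\hat\theta_n$, so both sides vanish. The independence is special to OLS, while the identity holds for every penalty.

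\subsection{Relationship with the learning curve}

Our main result concerns ordinary CV on the squared-error scale.

\begin{theorem}\label{thm:law}
Under Assumption~\ref{ass}, both $\var(\exy)$ and $\delta\,\err$ are $O(\err^2/n)$. For all $2\le K\le n$,
\begin{align}
\cov(\cv-\efold,\exy)&=-2\delta\,\err+O\big(\err^2K^{-1/2}n^{-1}\big),\label{eq:law1}\\
\cov(\cv,\exy)&=\var(\exy)-2\delta\,\err+O\big(\err^2\,m\,n^{-3/2}\big).\label{eq:law2}
\end{align}
\end{theorem}

The mechanism is as follows. Let $t\sim\mathcal N(0,1)$ be the standardized error with which a new point is predicted. Adding the point changes nothing if $t=0$. We prove that, in the sense needed, its mean effect on the prediction error is proportional to $t^2$, and hence is $-\delta t^2$. The held-out loss of the point is about $\err\cdot t^2$, and $\var(t^2)=2$.

Substituting \eqref{eq:law2} in \eqref{eq:gap} gives a criterion for which target is closer.

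\begin{corollary}\label{cor:gap}
Under Assumption~\ref{ass}, $\Delta=4\delta\,\err-\var(\exy)+O(\err^2\,m\,n^{-3/2})$.
\end{corollary}

With small folds, CV is therefore closer to $\err$ when the learning curve falls steeply enough, and closer to $\exy$ when it rises. For OLS, $R_n/\sigma^2-1$ is a ratio $\chi^2_p/\chi^2_{n-p+1}$ of independent variables. Both $\var(\exy)$ and $2\delta\,\err$ are then asymptotic to $2\sigma^4np/(n-p)^3$, which recovers the conclusion of \citet{bht}.

\begin{remark}
The range $m=o(\sqrt n)$ in which \eqref{eq:law2} is informative cannot be widened to $m\gg\sqrt n$. Let $p/n\to\gamma\in(0,1)$, and constrain the fit to the ellipsoid around $\theta$ on which the error is at most $\E R_n^{\mathrm{OLS}}$. Then $R_\ell=\min(R_\ell^{\mathrm{OLS}},\E R_n^{\mathrm{OLS}})$. If $\sigma=1$ and $\sqrt n\ll m\ll n$, then $n\var(R_{n-m})\to0$, while $n\var(R_n)$ has a positive limit. By \eqref{eq:law1}, the variance term in \eqref{eq:law2} then disappears.
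\end{remark}

\section{Least squares with convex constraints}

Suppose now that $\pen$ is zero on a nonempty closed convex set $C$ and infinite elsewhere. Examples are nonnegative least squares, order restrictions, and the lasso in constrained form. The set need not contain $\theta$.

\begin{theorem}\label{thm:constraint}
Let $p/n\to\gamma\in(0,1)$ and $m=o(\sqrt n)$. Uniformly over $C$, $\theta$, $\Sigma$ and $\sigma$,
\begin{equation}\label{eq:constraint}
\Delta\ \ge\ \frac{2n(n-p)}{p}\,\delta^2-O\big(\err^2\,m\,n^{-3/2}\big).
\end{equation}
For OLS, equality holds up to the remainder. Moreover, $\Delta=\Omega(\err^2/n)$ whenever $\var(\exy)=\Omega(\err^2/n)$.
\end{theorem}

Thus, whenever the two targets differ on the scale $n^{-1/2}$, CV is strictly closer to the average error. For OLS this holds with any number of folds, so one might hope for the same under constraints. That is false.

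\begin{proposition}\label{prop:folds}
For every fixed $K\ge2$ there is a sequence of convex constraints, with $\Sigma=I$, $\sigma=1$, $\theta\in C$ and $\lim p/(n-m)\in(0,1)$, for which $\limsup n\Delta<0$.
\end{proposition}

\section{Ridge regression}

Let $\pen(b)=\frac{n\lambda}{2}\|b\|^2$. For $\ell=n$, define $\nu>0$, a matrix $J$ and a number $a$ by
\[
J=\nu\Sigma(\nu\Sigma+n\lambda I)^{-1},\qquad \nu+\tr J=\ell,\qquad a=\tr(J^2)/\ell .
\]
Define $\nu',J',a'$ in the same way with $\ell=n-m$. Put
\begin{align*}
P&=\sigma^2+\theta^\top\Sigma(I-J)(I-J')\theta, & \langle M\rangle&=\theta^\top\Sigma(I-J)(I-J')M\theta/P,\\
Q&=\tr(JJ')/n, & [M]&=\tr(JJ'M)/\{n(1-Q)\}.
\end{align*}
Reading scalars inside square brackets as multiples of $I$, let
\begin{align*}
\Lambda_m(z)=\frac{2P^2}{(1-a)(1-a')(1-Q)}\Big\{&\big(a-2\langle J\rangle+[a-J]\big)\big(z-2\langle J'\rangle+[z-J']\big)+2\langle JJ'\rangle-2\langle J\rangle\langle J'\rangle\\
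&+[(a-J)(z-J')]+[a-J]\,[z-J']\Big\}.
\end{align*}

\begin{theorem}\label{thm:ridge}
Suppose that $p/n$, $\|\Sigma\|$, $\theta^\top\Sigma\theta$, $\sigma^{\pm1}$ and $\lambda^{\pm1}$ are bounded. Uniformly over $2\le K\le n$,
\[
n\cov(\cv,\exy)=\Lambda_m(1)+o(1),\qquad n\var(\exy)=\Lambda_0(a)+o(1).
\]
Also $\err=\bar R(\lambda)+o(1)$, where $\bar R=P/(1-a)$ is evaluated at $m=0$.
\end{theorem}

\begin{corollary}\label{cor:ridge}
In the setting of Theorem~\ref{thm:ridge}, let $p/n$ be bounded away from zero.
\begin{enumerate}
\item[(i)] If $K\to\infty$ and $d\bar R/d\lambda\ge0$, then for all $\Sigma$ and $\theta$,
\[
n\Delta\ge\frac{2\nu}{n-\nu}\Big(\frac{a\bar R}{1-a}\Big)^2-o(1).
\]
\item[(ii)] If $\Sigma=I$ and $\lambda$ takes its optimal value $p\sigma^2/(n\|\theta\|^2)$, then $\limsup n\cov(\cv,\exy)<0$ for every choice of $K$.
\item[(iii)] If $\Sigma=I$ and $\theta=0$, then $\liminf n\cov(\cv,\exy)>0$ for every choice of $K$. If in addition $\lambda$ is a large enough constant, then $\limsup n\Delta<0$.
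\end{enumerate}
\end{corollary}

Part (i) says that, with many folds, the average error remains the closer target for optimally tuned or over-penalized ridge regression, even when $p>n$. The bound is of constant order if $\tr(\Sigma^2)/n$ is bounded below. For fixed $K$ the proof also gives $\var(\cv)=O(1/n)$, so the correlation in (ii) and (iii) stays away from zero.

\section{Discussion}

The absence of correlation between CV and the error of the OLS fit is a cancellation. A held-out loss inherits the error of the model that it tests, which produces a positive covariance. A badly predicted point also teaches the model more, which produces a negative one when the learning curve falls. Convex constraints keep the second effect large enough for the average error to remain the closer target. Penalties need not.

Our results assume Gaussian data, squared loss and a penalty chosen in advance. They do not cover $p\ge n$ without strong convexity, so the plain lasso is included only for $p<n$. For a fixed number of folds we have an asymptotically exact formula only for ridge regression, and we have not decided whether Theorem~\ref{thm:constraint} extends to folds of size between $\sqrt n$ and $o(n)$.

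\appendix
\section{Proofs}

\subsection{Preliminaries}

Put $d=p+1$ and index coordinates by $0,\dots,p$. Let $g_i=(\varepsilon_i/\sigma,\Sigma^{-1/2}x_i)$, and represent $b$ by $h=(\sigma,\Sigma^{1/2}(\theta-b))$. Then $y_i-x_i^\top b=g_i^\top h$, and the prediction error of $b$ is $\|h\|^2$. The matrix $G$ with rows $g_i$ is standard Gaussian; let $S=G^\top G$. Set $F(h)=\pen(b)$ on the hyperplane $\{h_0=\sigma\}$ and $F=\infty$ off it.

From now on $h$ is the minimizer of $\frac12\|Gh\|^2+F(h)$. Thus $-Sh\in\partial F(h)$, $u=Gh$ and $R:=R_n=\|h\|^2$. Let $\mu_0\ge0$ be a modulus of strong convexity of $F$, with $\mu_0=\mu n$ in case (b), and put $\kappa=\mu_0+\lambda_{\min}(S)$. For vectors, $\hat x=x/\|x\|$.

We write $Z=O_*(r_n)$ if the $L^q$ norm of $\|Z\|$ is $O(r_n)$ for each fixed $q<\infty$. We use three standard facts. First, $\|G\|=O_*(\sqrt n)$ when $d=O(n)$. Second, the Gaussian Poincar\'e inequality gives $\|f-\E f\|_{L^q}\le C_q\|\nabla f\|_{L^q}$. Third, for $n\ge d\ge2$ \citep[Proposition~A.3]{hmt},
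\begin{equation}\label{eq:smin}
\mathbb P\Big(\lambda_{\min}(S)^{-1/2}\ge\frac{e\sqrt n\,x}{n-d+1}\Big)\le x^{-(n-d+1)}.
\end{equation}

If $\mu_0>0$, let $h^0$ minimize $F$. Strong monotonicity of $\partial F$ gives $\|h-h^0\|\le\|G\|\|u\|/\mu_0$, so $\|Gh^0\|\le(1+\|G\|^2/\mu_0)\|u\|$. The variable $\chi=\|Gh^0\|/\|h^0\|$ has the $\chi_n$ law. Hence, when $d\le n$ and when $\mu_0>0$ respectively,
\begin{equation}\label{eq:ratio}
\frac{\|h\|}{\|u\|}\le\lambda_{\min}(S)^{-1/2},\qquad
\frac{\|h\|}{\|u\|}\le\frac{1+\|G\|^2/\mu_0}{\chi}+\frac{\|G\|}{\mu_0}.
\end{equation}
In particular, $u\ne0$ almost surely.

\begin{lemma}\label{lem:deriv}
Where $\kappa>0$, $h$ is locally Lipschitz in $G$. Almost surely there is a matrix $N$, unchanged by orthogonal maps $G\mapsto OG$, such that the derivative of $h$ in the direction $E$ is $\dot h=-N(E^\top u+G^\top Eh)$. Moreover,
\[
\|N\|\le\kappa^{-1},\qquad \|GN\|,\ \|NG^\top\|\le\kappa^{-1/2},\qquad H=GNG^\top,\qquad \|H\|\le1 .
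\]
\end{lemma}

\begin{proof}
For a second data matrix, with Gram matrix $\tilde S$ and fit $\tilde h$, monotonicity gives
\[
\|G(\tilde h-h)\|^2+\mu_0\|\tilde h-h\|^2\le-(\tilde h-h)^\top(\tilde S-S)\tilde h .
\]
This proves the Lipschitz property. At a point of differentiability it gives $\max(\|G\dot h\|^2,\kappa\|\dot h\|^2)\le-\dot h^\top\dot Sh$, so $\dot h$ is a linear function of $\dot Sh=E^\top u+G^\top Eh$. The map $E\mapsto\dot Sh$ is onto: it sends $uz^\top$ to $(\|u\|^2I+G^\top uh^\top)z$, and this matrix has determinant $2\|u\|^{2d}$. Therefore $N$ exists and is unique, hence invariant, and
\[
\max(\|GNz\|^2,\kappa\|Nz\|^2)\le z^\top Nz\qquad\text{for all }z.
\]
Applying this to general $z$ and to $z=G^\top x$ gives the norm bounds. Since $\dot h\perp e_0$, it also gives $Ne_0=0$. Perturbing $Y$ by $x$ corresponds to $E=xe_0^\top/\sigma$, so $H=GNG^\top$.
\end{proof}

\begin{lemma}\label{lem:mom}
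Under Assumption~\ref{ass}, rescale so that $\err=1$. Then $\|h\|^{\pm1}$, $(\|u\|/\sqrt n)^{\pm1}$ and $n/\kappa$ are $O_*(1)$, and $\|\nabla_GR\|_F=O_*(n^{-1/2})$. The same holds, uniformly, for the fits on $\ell$ rows with $n-m\le\ell\le n$. Also $R-1=O_*(n^{-1/2})$.
\end{lemma}

\begin{proof}
Replacing $F$ by $c^2F(\cdot/c)$ multiplies every fit by $c$ and preserves $\mu_0$, so rescaling is allowed. By \eqref{eq:smin} and \eqref{eq:ratio}, $n/\kappa$ and $\sqrt n\|h\|/\|u\|$ are $O_*(1)$. Let $h^*$ be the nonrandom minimizer of $\frac n2\|\cdot\|^2+F$. Monotonicity gives $(h-h^*)^\top(Sh-nh^*)\le0$, and so
\[
\|u\|^2+n\|h^*\|^2\le(\|G\|^2+n)\|h\|\|h^*\| .
\]
Hence $(\|h\|/\|h^*\|)^{\pm1}=O_*(1)$. The argument applies to every $\ell$ with the same $h^*$, and $\err=1$ forces $\|h^*\|\asymp1$. Finally, Lemma~\ref{lem:deriv} gives $\|\nabla_GR\|_F\le2\|h\|(\|u\|/\kappa+\|h\|/\sqrt\kappa)$, and the Poincar\'e inequality gives the last claim.
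\end{proof}

\paragraph{Adding observations.}
Let $h'$ and $\kappa'$ refer to the fit without the rows in a set $\mathcal I$. The reduced objective has subgradient $0$ at $h'$ and $-G_{\mathcal I}^\top u_{\mathcal I}$ at $h$, so
\begin{equation}\label{eq:add}
\kappa'\|h-h'\|^2\le u_{\mathcal I}^\top G_{\mathcal I}(h'-h)=u_{\mathcal I}^\top(G_{\mathcal I}h'-u_{\mathcal I})\le\|G_{\mathcal I}h'\|^2/4 .
\end{equation}
Write $h_-$ for the fit without row 1, and $R_-=\|h_-\|^2$. The standardized held-out and training residuals are
\[
t=g_1^\top\hat h_-,\qquad \tilde t=\sqrt n\,u_1/\|u\| .
\]
By \eqref{eq:add}, $t$ and $\tilde t$ have the same sign, and if either vanishes then $h=h_-$.

The variable $t$ is standard normal, and independent of the other rows and of $g_1-t\hat h_-$. Let $\partial$ denote differentiation in $t$ with these held fixed, that is, in the direction $E=e_1\hat h_-^\top$. On almost every such line $\kappa>0$. Also $u\neq0$ on the line, since otherwise $h_-$ would have zero residuals. So $R$ and $\tilde t$ are locally Lipschitz in $t$. With $\Pi=I-\hat u\hat u^\top$, Lemma~\ref{lem:deriv} gives
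\begin{equation}\label{eq:dt}
\partial\tilde t=\frac{\sqrt n}{\|u\|}\Big\{(\hat h_-^\top h)\,e_1^\top\Pi(I-H)e_1-u_1\,e_1^\top\Pi GN\hat h_-\Big\}.
\end{equation}

\paragraph{Rotations.}
We may write $G=OG^\circ$, where $G^\circ$ is a copy of $G$ and $O$ is an independent Haar orthogonal matrix. Then $v=O^\top e_1$ is uniform on the unit sphere. Call a matrix $B(G)$ with $n$ rows \emph{equivariant} if $B(OG)=OB(G)$. Its first row is $v^\top B(G^\circ)$. Thus, if $\|B\|_F=O_*(r_n)$, the first row of $B$ is $O_*(r_n/\sqrt n)$. Examples of equivariant matrices are $u$, $\Pi GN\hat h$ and $\nabla_GR$.

\subsection{Proof of Theorem~\ref{thm:exact}}

The claim is an equality of measures, so we may take $\phi$ bounded and continuous, viewed as a function of $h$. Let $f_\eta(x)$ be $x/\eta$ clipped to $[-1,1]$. By \eqref{eq:dt},
\[
|\partial\tilde t|\le\sqrt n\,\big(2\|h\|/\|u\|+\kappa^{-1/2}\big).
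\]
This bound depends only on $G^\circ$, and it is integrable by \eqref{eq:smin} and \eqref{eq:ratio}. Stein's lemma in $t$ gives
\[
\E\big[\phi(h_-)\,t f_\eta(\tilde t)\big]=\eta^{-1}\E\big[\phi(h_-)\,1\{|\tilde t|<\eta\}\,\partial\tilde t\,\big].
\]
Let $\eta\to0$. Since $t$ and $\tilde t$ have the same sign, the left side tends to $\sqrt{2/\pi}\,\E\phi(h_-)$.

On the right side, condition on $G^\circ$ and let $u$, $H$ and $\Pi$ refer to $G^\circ$. Write $v=(\tilde t/\sqrt n)\hat u+(1-\tilde t^2/n)^{1/2}v'$, where $v'$ is uniform on the unit sphere of $u^\perp$ and independent of $\tilde t$. The density of $\tilde t$ is bounded, and it is continuous at zero with value $c_n/\sqrt{2\pi n}$.

For almost every $v'$, the modulus $\kappa'$ of the reduced problem is bounded below near $\tilde t=0$. This is clear if $\mu_0>0$. If $p\le n-2$, it holds whenever $v'$ lies outside the column space of $G^\circ$, which meets $u^\perp$ in dimension $p<n-1$. The first inequality of \eqref{eq:add} then shows that $h_-\to h$ as $\tilde t\to0$, so
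\[
\partial\tilde t\to\sqrt n\,\frac{\|h\|}{\|u\|}\,v'^\top(I-H)v' .
\]
The mean of $v'^\top(I-H)v'$ is $\tr\{\Pi(I-H)\}/(n-1)=1-\mathrm{df}/(n-1)$. By dominated convergence, the right side tends to
\[
\sqrt{2/\pi}\;\E\Big[\phi(h)\,c_n\frac{\|h\|}{\|u\|}\Big(1-\frac{\mathrm{df}}{n-1}\Big)\Big]=\sqrt{2/\pi}\;\E\big[\phi(h)\sqrt{R/\gcv}\,\big].
\]
This proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:law}}

Rescale so that $\err=1$. Let $h'$ be the fit without the first fold, which we take to contain row 1. By \eqref{eq:add} and Lemma~\ref{lem:mom},
\[
h-h'=O_*(K^{-1/2}),\qquad h-h_-=O_*(n^{-1/2}),\qquad \hat h-\hat h_-=O_*(n^{-1/2}).
\]
By equivariance, the gradient $\nabla_1R$ with respect to $g_1$ is $O_*(1/n)$.

\emph{Step 1: one observation changes the error by $O(1/n)$.}
If $f(0)=0$, then $\E f(t)^2\le\E f'(t)^2$. To see this, apply the Poincar\'e inequality to the odd extension of each half of $f$. Since $R=R_-$ at $t=0$, we get $\|R-R_-\|_{L^2}=O(1/n)$. The same holds at each sample size above $n-m$. Thus
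\begin{equation}\label{eq:incr}
\delta=O(1/n),\qquad \|R_n-R_{n-m}\|_{L^2}=O(m/n),\qquad \var(R)=O(1/n).
\end{equation}

\emph{Step 2: the two standardized residuals are close.}
In \eqref{eq:dt} we have $\hat h_-^\top h=\|h\|(1-\frac12\|\hat h-\hat h_-\|^2)=\|h\|+O_*(1/n)$ and $u_1=O_*(1)$. Further, $e_1^\top\Pi GN\hat h=O_*(1/n)$ by equivariance, and $\|GN\|\|\hat h-\hat h_-\|=O_*(1/n)$. Stein's lemma, exchangeability of the rows, and Theorem~\ref{thm:exact} with $\phi=1$ give
\[
\E[t\tilde t]=\E\,\partial\tilde t=\E\Big[\frac{\|h\|\tr\{\Pi(I-H)\}}{\sqrt n\,\|u\|}\Big]+O(1/n)=\frac{n-1}{\sqrt n\,c_n}+O(1/n)=1+O(1/n).
\]
As $\E t^2=\E\tilde t^2=1$, it follows that $\|t-\tilde t\|_{L^2}=O(n^{-1/2})$.

\emph{Step 3: the mean of $\partial R$ is nearly linear in $t$.}
The vector $w=(\nabla_GR)\hat h$ is equivariant, with $w_1=O_*(1/n)$ and $\partial R=\hat h_-^\top\nabla_1R=w_1+O_*(n^{-3/2})$. Given $G^\circ$ and $\tilde t$, the part of $v$ orthogonal to $u$ has mean zero, so $w_1$ has conditional mean $\tilde t\,\hat u^\top w/\sqrt n$. Also, $\tilde t$ is independent of $G^\circ$. Put $\zeta=\E[\hat u^\top w]/\sqrt n=O(1/n)$.

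Let $f$ be a fixed function that is Lipschitz on each open half-line. Because $t$ and $\tilde t$ have the same sign, Step 2 gives $\|f(t)-f(\tilde t)\|_{L^2}=O(n^{-1/2})$. Hence, with an error $O(n^{-3/2})$ at each step,
\[
\E[f(t)\,\partial R]\approx\E[f(\tilde t)\,w_1]=\zeta\,\E[\tilde tf(\tilde t)]\approx\zeta\,\E[tf(t)].
\]
Take first $f(x)=x$, which gives $\E[t\,\partial R]=\zeta+O(n^{-3/2})$. Take next the signed Mills ratio $f(x)=\mathrm{sign}(x)\,e^{x^2/2}\int_{|x|}^\infty e^{-s^2/2}ds$, which is $1$-Lipschitz on each half-line. By Fubini's theorem, $\E[f(t)\,\partial R]=\E[R-R_-]=-\delta$ and $\E[tf(t)]=1/2$. Eliminating $\zeta$,
\begin{equation}\label{eq:key}
\E[t\,\partial R]=-2\delta+O(n^{-3/2}).
\end{equation}

\emph{Step 4: conclusion.}
By exchangeability and Stein's lemma in $g_1$,
\[
\cov(\cv-\efold,R)=\E\big[\{(g_1^\top h')^2-\|h'\|^2\}R\big]=\E\big[(g_1^\top h')(h'^\top\nabla_1R)\big].
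\]
The vector $h'-h_-$ is independent of $g_1$, so both it and $g_1^\top(h'-h_-)$ are $O_*(K^{-1/2})$. Replacing $h'$ by $h_-$ therefore costs $O(K^{-1/2}/n)$ and leaves $\E[R_-\,t\,\partial R]$. Replacing $R_-$ by $1$ costs $O(n^{-3/2})$. Now \eqref{eq:key} gives \eqref{eq:law1}. This argument applies equally to a single held-out set of any size $m\le n/2$.

Finally, \eqref{eq:incr} gives $\cov(\efold,R)=\cov(R_{n-m},R)=\var(R)+O(mn^{-3/2})$, and \eqref{eq:law2} follows. \qed

\subsection{Proof of Theorem~\ref{thm:constraint}}

Let $\mathcal K\subset\{h_0=\sigma\}$ be the image of $C$. For $\omega\in\R^d$ with $\|\omega\|<1$, define
\[
h(\omega)=\argmin_{x\in\mathcal K}\ \|x\|-\omega^\top x .
\]
The objective is coercive and strictly convex on the hyperplane, so the minimizer is unique.

\begin{lemma}\label{lem:sphere}
Let $n\ge d$, and let $\omega$ consist of the first $d$ coordinates of a uniform point on the sphere $\mathbb S^n\subset\R^{n+1}$. Then $h(\omega)$ has the same law as the constrained fit $h$ on $n$ observations.
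\end{lemma}

\begin{proof}
Both minimizers converge along polyhedra that decrease to $\mathcal K$, so assume that $\mathcal K$ is a polyhedron. Consider either objective, and a face with affine hull $L$ of dimension $k$. Let $h_L$ be the minimizer over $L$ and $v_L$ the gradient there. The minimizer over $\mathcal K$ lies in the relative interior of the face exactly when $h_L$ does and $-v_L$ lies in the normal cone of the face. In that case it equals $h_L$. So it suffices to show that $(h_L,\hat v_L)$ has the same law for the two objectives. By rotation invariance and homogeneity, take $L=e_0+\mathrm{span}(e_1,\dots,e_k)$.

For least squares, we are regressing column $0$ of $G$ on columns $1,\dots,k$. The coefficient vector has a scaled multivariate $t$ law and is independent of the residual norm, which is $\chi_{n-k}$. Hence
\[
h_L=(1,\,Z/\chi_{n-k+1},\,0),\qquad v_L\propto(1,\,0,\,Z'/\chi_{n-k}),
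\]
where $Z\in\R^k$ and $Z'\in\R^{p-k}$ are standard normal and all four variables are independent.

For the second objective, write $\omega=\xi_{0:p}/\|\xi\|$ with $\xi\in\R^{n+1}$ standard normal, and put $\xi'=(\xi_0,\xi_{k+1:n})$. Direct minimization gives
\[
h_L=\big(1,\,\xi_{1:k}/\|\xi'\|,\,0\big),\qquad v_L=\hat h_L-\omega\propto\big(1,\,0,\,-\xi_{k+1:p}/(\|\xi'\|-\xi_0)\big).
\]
The vector $\xi_{k+1:n}/(\|\xi'\|-\xi_0)$ is the stereographic image of the uniform point $\xi'/\|\xi'\|$. It is independent of $h_L$, and its density on $\R^{n-k}$ is proportional to $(1+\|x\|^2)^{-(n-k)}$. This is the law of a standard normal vector divided by an independent $\chi_{n-k}$. The two laws therefore agree.
\end{proof}

\emph{A gradient bound.}
The norm is strongly convex on bounded subsets of the hyperplane, so $h(\omega)$ is locally Lipschitz. It is the gradient of a convex conjugate, so its Jacobian $M$ is symmetric almost everywhere. Write $h=h(\omega)$, $r=\|h\|^2$ and $z=M\hat h$, so that $\nabla r=2\|h\|z$.

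Optimality says that $\omega-\hat h$ is normal to $\mathcal K$ at $h$. Moving $\omega$ towards $\hat h$ therefore leaves $h$ unchanged. Thus $M(\hat h-\omega)=0$, and so $z^\top\hat h=z^\top\omega$. Monotonicity of the normal cone, differentiated in the direction $\hat h$, gives
\[
z^\top\hat h\ge\{\|z\|^2-(z^\top\hat h)^2\}/\|h\| .
\]
The gradient of $r$ as a function on $\mathbb S^n$ consequently satisfies
\begin{equation}\label{eq:grad}
\|\nabla_{\mathbb S}\,r\|^2=\|\nabla r\|^2-(\omega^\top\nabla r)^2\le4\|h\|^3z^\top\omega=\omega^\top\nabla(r^2).
\end{equation}

\emph{Taking expectations.}
Rescale so that $\E r=\err=1$, and put $U=1-\|\omega\|^2$. This is a beta variable with mean $\bar U=(n-p)/(n+1)$ and variance $2\bar U(1-\bar U)/(n+3)$. We have $1/U=O_*(1)$ and $U-\bar U=O_*(n^{-1/2})$. Lemmas~\ref{lem:mom} and~\ref{lem:sphere} give $r-1=O_*(n^{-1/2})$.

The density of $\omega$ is proportional to $U^{(n-d-1)/2}$, so passing from $n$ to $n-1$ tilts it by $U^{-1/2}$. By Taylor expansion,
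\begin{equation}\label{eq:deltaU}
\delta=\frac{\cov(r,U^{-1/2})}{\E U^{-1/2}}=-\frac{\cov(r,U)}{2\bar U}+O(n^{-3/2}).
\end{equation}
By \eqref{eq:grad}, $r$ is nondecreasing along rays. We may therefore integrate by parts along rays, truncating $r$ and using monotone convergence. With another Taylor expansion and \eqref{eq:deltaU},
\begin{equation}\label{eq:upper}
\E\|\nabla_{\mathbb S}\,r\|^2\le\E[\omega^\top\nabla(r^2)]=(n-d-1)\cov(r^2,1/U)=4n\delta+O(n^{-1/2}).
\end{equation}

The set $\{U=0\}$ has codimension at least two, so $r$ lies in the Sobolev space $W^{1,2}(\mathbb S^n)$. The first two nonzero eigenvalues of the spherical Laplacian are $n$ and $2n+2$, and $U-\bar U$ is an eigenfunction for the second. Expanding $r$ in spherical harmonics gives
\[
\E\|\nabla_{\mathbb S}\,r\|^2\ge n\var(r)+(n+2)\frac{\cov(r,U)^2}{\var(U)} .
\]
Combining this with \eqref{eq:deltaU} and \eqref{eq:upper}, and using $\delta=O(1/n)$,
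\[
\var(r)+\frac{2n(n-p)}{p}\,\delta^2\le4\delta+O(n^{-3/2}).
\]
Corollary~\ref{cor:gap} now gives \eqref{eq:constraint}. The last display also shows that $\var(r)=\Omega(1/n)$ forces $\delta=\Omega(1/n)$, and hence $\Delta=\Omega(1/n)$. For OLS, $\delta=\sigma^2p/\{(n-p-1)(n-p-2)\}$, and both sides of \eqref{eq:constraint} equal $2\sigma^4np/(n-p)^3$ up to the remainder. \qed

\subsection{Proof of Proposition~\ref{prop:folds}}

Put $f=1-1/K$ and fix a small $\eta>0$. Let $k=4\lfloor\eta n/4\rfloor$, and split the features into blocks $X_1$ and $X_2$ of sizes $p_1=3k/4$ and $p_2=fn-k$. Take $\theta=0$ and $C=\{(b_1,b_2):\|b_1\|^2\le\eta K\}$. Below, $n\to\infty$ first and then $\eta\to0$.

We use two facts about OLS with $xn$ rows, $yn$ features and unit noise, where $x>y$. Its error has variance asymptotic to $2xy/\{n(x-y)^3\}$. The conditional mean of its error given the features has variance $O(n^{-2})$ \citep[Theorem~2]{bht}.

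\emph{Removing the second block.}
Given $X_2$, split $\R^n$ into three orthogonal subspaces: the column space of $X_2$; the vectors orthogonal to it that vanish on the first fold; and the rest. Their dimensions are $p_2$, $k$ and $m$. The components $W_0,W,Z$ of the matrix $(Y,X_1)$ in these spaces are independent standard Gaussian matrices.

Without the first fold, the fitted $\tilde h=(1,-b_1)$ minimizes $\|W\tilde h\|$ subject to the constraint. Let $\tilde R$ be the OLS error in the reduced regression whose rows are those of $W$ and $Z$. The unconstrained value of $\|b_1\|^2$ tends to $3$ without the first fold, and to a limit below $\frac34\eta K$ on the full data. So, outside an event of exponentially small probability, the fold fit has $\|b_1\|^2=\eta K$ and the full fit is OLS. By Lemma~\ref{lem:mom} we may replace $R$ by the OLS error. In particular,
\begin{equation}\label{eq:cex}
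n\var(R)\to2fK^3+O(\eta).
\end{equation}

Let $\Psi$ be the mean loss on the first fold, so that $\cov(\cv,R)=\cov(\Psi,R)$. Let $T$ map a response vector to its held-out residuals after regression on $X_2$ in the training rows. This map vanishes on the first two subspaces. Given $(X_2,W,Z^\top Z)$, the variable $R$ depends only on $W_0$, and $\Psi$ only on $Z$. They are thus conditionally independent, with conditional means $A_1\tilde R$ and $A_2\tilde\Psi$, where
\[
A_1=1+\tr(X_2^\top X_2)^{-1},\qquad A_2=\|T\|_F^2/m,\qquad\tilde\Psi=\|Z\tilde h\|^2/m .
\]
The pair $(A_1,A_2)$ is independent of $(\tilde R,\tilde\Psi)$ and converges in $L^2$ to $(K/(1+\eta K),\,f/\eta)$. Also $\var(A_1)=O(n^{-2})$. Therefore
\[
\cov(\Psi,R)=\E[A_1A_2]\cov(\tilde\Psi,\tilde R)+o(1/n).
\]

\emph{The reduced problem.}
Write $Z=(Z_0,Z_1)$ and $\tilde\Psi=\|Z_0\|^2/m+D$. The excess error $\tilde R-1$ is symmetric in the $k+m$ rows and homogeneous of degree two in the response. Stein's lemma gives
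\[
n\cov(\|Z_0\|^2/m,\tilde R)=\frac{2n(\E\tilde R-1)}{k+m}\to\tfrac32\eta K^2+O(\eta^2).
\]
Given $W$, the variable $D$ is an average of $m$ i.i.d.\ terms with mean $\|b_1\|^2$ and variance $O(\eta)$. So $n\var(D)=O(\eta)$.

Let $\tilde R_Z$ be the OLS error computed from $Z$ alone. It is independent of $b_1$ and invariant under orthogonal maps of the features, so
\[
\cov(D,\tilde R_Z)=\E\|b_1\|^2\,\cov(\|Z_1\|_F^2,\tilde R_Z)/(mp_1)=o(1/n).
\]
Given the features, the difference of the two OLS estimates is centered and independent of the one that uses more rows. The conditional covariance of $\tilde R_Z$ and $\tilde R$ therefore equals the conditional variance of $\tilde R$. By the two facts about OLS,
\[
n\var(\tilde R_Z-\tilde R)=n\var(\tilde R_Z)-n\var(\tilde R)+o(1)=O(\eta^2).
\]
By Cauchy--Schwarz, $n\cov(D,\tilde R)=O(\eta^{3/2})$. Altogether $n\cov(\cv,R)=\frac32fK^3+O(\sqrt\eta)$. With \eqref{eq:cex} this gives $n\Delta=-fK^3+O(\sqrt\eta)$, which is negative for small $\eta$. \qed

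\subsection{Proof of Theorem~\ref{thm:ridge}}

Diagonalize $\Sigma$, so that $F(h)=\frac12\sum_{j\ge1}A_j(h_j-h^0_j)^2$ with $A_j=n\lambda/\Sigma_{jj}\ge cn$ and $h^0=(\sigma,\Sigma^{1/2}\theta)$. For $(w,\alpha)\in[0,1]^2$, let $W=\mathrm{diag}(w_i)$, with $w_i=w$ on the first $m$ rows and $w_i=1$ elsewhere. Define
\[
V(w,\alpha)=\min_h\Big\{\tfrac12h^\top G^\top WGh+F(h)+\tfrac{n\alpha}2\|h\|^2\Big\}.
\]
Then $R=\frac2n\partial_\alpha V(1,0)$ and $R_{n-m}=\frac2n\partial_\alpha V(0,0)$. The mean loss on the first fold is $\Psi=\frac2m\partial_wV(0,0)$. We compute the covariance of two such values and then differentiate it.

In this proof $h$ is the minimizer above and $u=WGh$. The matrix $N$ is the inverse Hessian in coordinates $1,\dots,p$, padded with zeros, and $L=W-WGNG^\top W$. We have $\|N\|=O(1/n)$, $0\preceq L\preceq I$ and $h=O_*(1)$.

\emph{Step 1: one fit.}
Let the subscript $-i$ denote deletion of row $i$. Let $(j)$ denote the problem with $h_j$ fixed at zero, which does not involve the column $G_j$. Schur complements give
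\begin{align*}
L_{ii}&=\frac{w_i}{1+w_ig_i^\top N_{-i}g_i},&u_i&=L_{ii}\,g_i^\top h_{-i},\\
N_{jj}&=\frac1{A_j+n\alpha+G_j^\top L_{(j)}G_j},&h_j&=N_{jj}\big(A_jh^0_j-G_j^\top u_{(j)}\big).
\end{align*}
Deleting a row changes $\tr N$ by $O(1/n)$, and deleting a column changes $\tr L$ by at most one. By the bounded differences inequality and concentration of Gaussian quadratic forms, the two quadratic forms above are $\E\tr N+O_*(n^{-1/2})$ and $\E\tr L+O_*(\sqrt n)$. So $x=\E\tr L$ satisfies $x=\Phi(x)+O(\sqrt n)$, where
\[
\Phi(x)=\sum_i\tau_i(x),\qquad\tau_i(x)=\frac{w_i}{1+w_i\tr\bar N(x)},\qquad\bar N(x)=\mathrm{diag}\{(A_j+n\alpha+x)^{-1}\}.
\]
On $[0,\infty)$ the function $\Phi$ is increasing and concave, with $cn\le\Phi\le n$. It therefore has a unique fixed point $\nu$, with $|\Phi(x)-x|\ge c|x-\nu|$ and $\Phi'(\nu)\le1-c$. Evaluate $\tau_i$ and $\bar N$ at $\nu$, and put $\bar h_0=\sigma$ and $\bar h_j=\bar N_{jj}A_jh^0_j$. We obtain
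\begin{equation}\label{eq:cavity}
u_i=\tau_i\,g_i^\top h_{-i}+O_*(n^{-1/2}),\qquad h_j=\big(\bar h_j-\bar N_{jj}G_j^\top u_{(j)}\big)\{1+O_*(n^{-1/2})\}.
\end{equation}
Note that $\Phi'(\nu)=\sum_i\tau_i^2\,\tr\bar N^2$. At $(w,\alpha)=(1,0)$ we have $\nu\bar N=J$ and $\Phi'(\nu)=a$. At $(0,0)$ we obtain $J'$ and $a'$.

\emph{Step 2: two fits.}
Let unprimed quantities refer to the parameters $(1,\alpha)$ and the matrix $G$. Let primed quantities refer to $(w,\alpha')$ and to $sG+\sqrt{1-s^2}\,\tilde G$, where $\tilde G$ is an independent copy of $G$. Since $\nabla_GV=uh^\top$, the Gaussian covariance identity gives
\[
\cov\{V(1,\alpha),V(w,\alpha')\}=\int_0^1\E[(u^\top u')(h^\top h')]\,ds .
\]
The Poincar\'e inequality gives $\var(h^\top h')=O(1/n)$, so the expectation factorizes up to $O(\sqrt n)$.

Put $B=\sum_i\tau_i\tau_i'=\nu\nu'/n$, $P=\bar h^\top\bar h'$ and $Q=B\tr(\bar N\bar N')$. By Cauchy--Schwarz and the bound on $\Phi'$, we have $Q\le1-c$. Also $h-h_{-i}=O_*(n^{-1/2})$ and $\|u-u_{(j)}\|\le\|G_j\||h_j|=O_*(\sqrt n|\bar h_j|+1)$. Multiply \eqref{eq:cavity} by its primed version, take expectations, and sum over $i$ or $j$, using $\|\bar h\|=O(1)$. This gives
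\[
\E\,u^\top u'=sB\,\E\,h^\top h'+O(\sqrt n),\qquad
\E\,h^\top h'=P+s\tr(\bar N\bar N')\,\E\,u^\top u'+O(n^{-1/2}).
\]
Hence $\E\,h^\top h'=P/(1-s^2Q)+O(n^{-1/2})$. With $s=1$ and two identical fits, this proves the claim about $\err$. Integrating over $s$,
\begin{equation}\label{eq:master}
\cov\{V(1,\alpha),V(w,\alpha')\}=\mathcal C+O(\sqrt n),\qquad\mathcal C=\frac{\nu\nu'P^2}{2n(1-Q)},
\end{equation}
uniformly in the parameters and in $0\le m\le n/2$.

\emph{Step 3: differentiation.}
Every derivative of $h$ in $(w,\alpha)$ is $O_*(1)$, because $\|N\|=O(1/n)$. By the Poincar\'e inequality, every such derivative of $V$ has variance $O(n)$. So all derivatives of the left side of \eqref{eq:master} are $O(n)$. The same is true of $\mathcal C$, since $\Phi'(\nu)$ and $Q$ are at most $1-c$. By the Arzel\`a--Ascoli theorem, we may differentiate \eqref{eq:master} with error $o(n)$.

Differentiating $\nu=\Phi(\nu)$ shows that, at $\alpha=0$, $\frac2n\partial_\alpha=\frac{2}{\nu(1-a)}\mathcal D$, where
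\[
\mathcal D\nu=a\nu,\qquad\mathcal D\bar h=-J\bar h,\qquad\mathcal D(\nu\bar N)=J(a-J),
\]
and $J$ acts as zero on coordinate $0$. Likewise, at $w=\alpha'=0$, both $\frac2m\partial_w$ and $\frac2n\partial_{\alpha'}$ have the form $\frac2{\nu'(1-a')}\mathcal D'$, where
\[
\mathcal D'\nu'=z\nu',\qquad\mathcal D'\bar h'=-J'\bar h',\qquad\mathcal D'(\nu'\bar N')=J'(z-J').
\]
Here $z=1$ for $\partial_w$ and $z=a'$ for $\partial_{\alpha'}$. Consequently,
\begin{gather*}
\mathcal D\log\mathcal C=a-2\langle J\rangle+[a-J],\qquad \mathcal D'\log\mathcal C=z-2\langle J'\rangle+[z-J'],\\
\mathcal D\mathcal D'\log\mathcal C=2\langle JJ'\rangle-2\langle J\rangle\langle J'\rangle+[(a-J)(z-J')]+[a-J][z-J'].
\end{gather*}
It follows that $n\cov(R_{n-m},R)=\Lambda_m(a')+o(1)$ uniformly in $m$. The case $m=0$ is the variance formula. It also follows that $n\cov(\Psi,R)=\Lambda_m(1)+o(1)$ when $m/n$ is bounded below.

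It remains to treat $m/n\to0$. Apply \eqref{eq:law1} to held-out sets of sizes $m$ and $\lfloor\eta n\rfloor$. The two values of $n\cov(\Psi-R_{n-m},R)$ differ by $O(\sqrt\eta)$. Since $\Lambda_m(1)-\Lambda_m(a')$ is Lipschitz in $m/n$, letting $\eta\to0$ completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:ridge}}

At $m=0$ we have $J'=J$ and $Q=a$. Put $s=\langle J\rangle-[1-J]$, so that $s\le1$. Using $[a-J]=[1-J]-a$, the formula for $\Lambda_0$ reduces to
\begin{equation}\label{eq:loo}
\Lambda_0(1)=\frac{2\bar R^2}{1-a}\big\{2s^2-2\langle J-J^2\rangle+[(1-J)^2]\big\},\qquad
\Lambda_0(a)=\Lambda_0(1)+\frac{2\bar R^2}{1-a}(a+2s).
\end{equation}
The slopes in Section~\ref{sec:illus} are the ratio $\Lambda_0(1)/\Lambda_0(a)$ at $J=I/2$ and $a=1/20$.

(i) The ratio $\lambda/\nu$ increases with $\lambda$, and the derivative of $\log\bar R$ with respect to $\log(\lambda/\nu)$ is $2s$. So the hypothesis says that $s\ge0$. By \eqref{eq:loo},
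\[
n\Delta=\frac{2\bar R^2}{1-a}\big\{2s(1-s)+2\langle J-J^2\rangle+a-[(1-J)^2]\big\}+o(1).
\]
The first two terms in braces are nonnegative. Put $d_k=\tr(J^k)/n$, so that $d_4\le d_3$, $a^2\le d_1d_3$ and $d_1=1-\nu/n$. Then
\[
(1-a)\big(a-[(1-J)^2]\big)=2d_3-d_4-a^2\ge a^2\Big(\frac1{d_1}-1\Big)=\frac{a^2\nu}{n-\nu},
\]
which proves (i).

(ii) For $\Sigma=I$, treat $J$ and $J'$ as scalars. They are bounded away from $0$ and are at most $1/(1+\lambda)$. Define $\rho,\rho_0\in[0,1)$ by
\[
\frac{\rho}{1-\rho}=(1-J)(1-J')\frac{\|\theta\|^2}{\sigma^2},\qquad\frac{\rho_0}{1-\rho_0}=(1-J)(1-J')\frac{p}{n\lambda}.
\]
Then $\langle1\rangle=\rho$, $a+[a-J]=\rho_0J$, $[1-J']=\rho_0J'$ and $(J-a)/(1-Q)=(1-\rho_0)J$. Substituting,
\[
\Lambda_m(1)=\frac{2P^2J}{(1-a)(1-a')(1-Q)}\big\{(1-J')(\rho_0-2\rho)+2J'(\rho-\rho_0)^2\big\}.
\]
At the optimal $\lambda$ we have $\rho=\rho_0$, so this is negative and bounded away from zero.

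(iii) If $\theta=0$, then $\rho=0$, and the last display gives $\Lambda_m(1)\ge2\sigma^4a(1-J')^2$. In this case $s=-a(1-J)/(1-a)$ and $a\le J$, so \eqref{eq:loo} gives $\Lambda_0(a)=O(\sigma^4aJ)$ as $\lambda\to\infty$. Hence $\Lambda_0(a)-2\Lambda_m(1)\le-\sigma^4a$ for all large $\lambda$. \qed

\end{document}
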